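# Betti Numbers of Divisors on Rational Normal Scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=S/I_2(\psi)$ be the coordinate ring of the rational normal scroll of type $\sigma_1\ge\dots\ge\sigma_\ell$, and let $K$ be the ideal generated by the top row of $\psi$. Kustin, Polini, and Ulrich found a non-minimal $S$-resolution of the symbolic power $K^{(n)}$ and computed its regularity. We determine all finely graded Betti numbers of $K^{(n)}$, for every $n$, when the scroll is a surface and when it is balanced of any dimension. For an arbitrary scroll we determine all graded Betti numbers when $n\le\sigma_\ell+1$. The answers do not depend on the field. In particular, we obtain the Betti table of every non-degenerate curve on a smooth rational normal surface scroll, which solves a problem of Lee and Park.

## Introduction.

Let $k$ be any field and let $\sigma_1\ge\dots\ge\sigma_\ell\ge1$ be integers. The scroll of this type has coordinate ring
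$$A=k[\{x^{\sigma_i-j}y^jt_i\mid 1\le i\le\ell,\ 0\le j\le\sigma_i\}]=S/I_2(\psi),$$
where $S$ has one variable for each listed monomial and $\psi$ is the usual two-rowed scroll matrix. Let $J$ and $K$ be the ideals of $A$ generated by the first column and the first row of $\psi$. Every divisor class of $A$ contains a power of $J$ or a symbolic power of $K$. Generalized Eagon–Northcott complexes resolve $K$ and the powers of $J$ minimally, so the modules that remain to be understood are the $K^{(n)}$ with $n\ge2$.

Kustin, Polini, and Ulrich [KPU] filter $K^{(n)}$ by Cohen–Macaulay modules. From the filtration they obtain a free resolution and the regularity. Their resolution is not minimal, so it gives only upper bounds for the Betti numbers.

Geometrically, the question is to find the Betti table of a divisor on the scroll that is not arithmetically Cohen–Macaulay. Such divisors are studied in [P], and varieties of almost minimal degree in [BS, N]. For surface scrolls, Lee and Park pose the complete determination of the table as Problem $(\dagger)$ of [LP]. They solve it for $\sigma_2=1$, for $\sigma_2=2<\sigma_1$, and for $\sigma_1\ge2\sigma_2-1$ under a congruence condition on $n$.

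In Theorem 6.1 we compute every graded Betti number of $K^{(n)}$ in each of the following cases:

1. $\ell=2$, with $\sigma_1,\sigma_2,n$ arbitrary;
2. $\sigma_1-\sigma_\ell\le1$, with $\ell$ and $n$ arbitrary;
3. $n\le\sigma_\ell+1$, with the scroll arbitrary.

The scrolls in (2) are called *balanced*; the general scroll of each dimension and degree is balanced. Case (3) includes $K^{(2)}$ on every scroll. Outside these three cases we determine only the numbers $\beta_{p,p+1}$, and the rest of the table remains open.

In Section one we express the Betti numbers, for all $n$ at once, through the splitting types of certain bundles of Koszul cycles on $\mathbb P^1$. This is an instance of the familiar bundle approach to Koszul cohomology [G]. In Section two we construct cycles with prescribed leading terms. Products of these cycles split the bundles for surfaces, in Section three, and for balanced scrolls, in Section four. The rule that selects the products in Section four is the combinatorial $R$-matrix of [NY], known from box-ball systems [FOY]. In Section five we treat the first of the bundles on an arbitrary scroll, using Hermite reciprocity as in [RS] and a direct image formula from [Kh]. Section six collects the Betti numbers.

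## 1. Koszul cycles.

We introduce the bundles to be studied, and in Lemma 1.5 we give a criterion for splitting them.

**Data 1.1.** Let $\mathcal E=\bigoplus_i\mathcal O(\sigma_i)t_i$ on $\mathbb P^1$, let $V=H^0(\mathcal E)=S_1$, and let $f=\sum\sigma_i$. The kernel $\xi$ of $V\otimes\mathcal O\to\mathcal E$ is isomorphic to $\mathcal O(-1)^f$. We write a section of $\mathcal O(m)$ as a polynomial of degree at most $m$ in $z=y/x$. Its value at $\infty$ is the coefficient of $z^m$.

Let $n\ge1$. By [KPU, Theorem 1.5], $K^{(n)}$ is spanned by the monomials of $A$ that are divisible by $x^n$. Hence
$$K^{(n)}\cong\bigoplus_{q\geq 0}H^0(\operatorname{Sym}^q\mathcal E(-n)).$$
Put $\mathcal C_{p,q}=\bigwedge^pV\otimes\operatorname{Sym}^q\mathcal E$, and let $\mathcal Z_{p,q}$ be the kernel of the Koszul differential $\partial:\mathcal C_{p,q}\to\mathcal C_{p-1,q+1}$. Locally $V\otimes\mathcal O=\xi\oplus\mathcal E$. Therefore $\mathcal Z_{p,0}=\bigwedge^p\xi$, and for $q\ge0$ there are exact sequences of vector bundles
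$$0\to\mathcal Z_{p,q}\to\mathcal C_{p,q}\to\mathcal Z_{p-1,q+1}\to0.\tag{1}$$
We write $\beta_{p,j}(M)=\dim_k\operatorname{Tor}^S_p(M,k)_j$.

**Observation 1.2.** *For $q\ge1$, the number $\beta_{p,p+q}(K^{(n)})$ equals*
$$h^0(\mathcal Z_{p,q}(-n))+h^0(\mathcal Z_{p+1,q-1}(-n))-h^0(\mathcal C_{p+1,q-1}(-n)).$$
*It is also the dimension of the kernel of $H^1(\mathcal Z_{p+1,q-1}(-n))\to H^1(\mathcal C_{p+1,q-1}(-n))$.*

*Proof.* The complex $H^0(\mathcal C(-n))$ is the Koszul complex of $K^{(n)}$. Its homology in position $(p,q)$ is the cokernel of $H^0(\mathcal C_{p+1,q-1}(-n))\to H^0(\mathcal Z_{p,q}(-n))$. Apply (1). ∎

**Definition 1.3.**

1. A *position* is a pair $(i,j)$ with $1\le i\le\ell$ and $j\ge0$. We call $i$ its *color* and $j$ its *level*. Positions are ordered first by level and then by color. Let $P$ be the set of positions with $j\le\sigma_i$.

2. Let $\widetilde V$ have a basis $v_{i,j}$ indexed by all positions, with $V$ the span of those indexed by $P$. On the algebra $\Omega=\bigwedge\widetilde V\otimes k[z,t_1,\dots,t_\ell]$, the differential is given by $\partial v_{i,j}=z^jt_i$. We grade $\Omega$ by
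$$\deg v_{i,j}=(\varepsilon_i,j),\qquad \deg t_i=(\varepsilon_i,0),\qquad \deg z=(0,1),$$
where $\varepsilon_i\in\mathbb Z^\ell$ is a unit vector. Up to a change of coordinates, this is the fine grading of [KPU]. For a finite set $U$ of positions, $v_U$ is the corresponding product in increasing order.

3. An element of $\Omega$ *has slack $d$* if each of its terms $z^mt^ev_U$ satisfies $m\le\sigma\cdot e-d$. Slacks add under multiplication. A cycle of slack $d$ in $\bigwedge^pV\otimes k[z,t]$, of degree $q$ in $t$, is the same as a map $\mathcal O(d)\to\mathcal Z_{p,q}$.

4. For sets of positions of equal size, write $U'<U$ if the largest element of their symmetric difference lies in $U$. An element has *leading term* $t^ev_U$ if it is $\pm t^ev_U$ plus terms involving only $v_{U'}$ with $U'<U$.

5. For $0\ne e\in\mathbb N^\ell$, let $\min e$ be the least $i$ with $e_i>0$. The pair $(e,U)$ is *admissible* if every element of $U$ exceeds $(\min e,0)$. For $q\ge1$, let $\mathcal A_{p,q}$ be the set of admissible pairs with $U\subseteq P$, $|U|=p$, and $|e|=q$.

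If the positions are numbered consecutively, the order in (4) compares the integers $\sum_{\pi\in U}2^\pi$. Hence leading terms multiply whenever their sets are disjoint.

**Observation 1.4.** *The rank of $\mathcal Z_{p,q}$ is $|\mathcal A_{p,q}|$.*

*Proof.* If $(e,U)$ is not admissible, then $\min U=(i,0)$ with $i\le\min e$. Send it to $(e+\varepsilon_i,U\setminus\{(i,0)\})$. This bijection shows that $|\mathcal A_{p,q}|+|\mathcal A_{p-1,q+1}|=\operatorname{rank}\mathcal C_{p,q}$. Now use (1) and induction on $p$. ∎

**Lemma 1.5.** *Fix $q\ge1$. Suppose that for every $p$ and every $(e,U)\in\mathcal A_{p,q}$ we are given a homogeneous cycle in $\bigwedge^pV\otimes k[z,t]$ with leading term $t^ev_U$ and slack $d(e,U)$. The resulting maps*
$$\varphi_p:\bigoplus_{(e,U)\in\mathcal A_{p,q}}\mathcal O(d(e,U))\to\mathcal Z_{p,q}$$
*are isomorphisms if either of the following holds:*

(a) *$\sum_p\sum_{\mathcal A_{p,q}}d(e,U)=\sum_p\deg\mathcal Z_{p,q}$;*

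(b) *the values of the given cycles at $\infty$ are linearly independent.*

*Proof.* The values at $z=0$ are independent because their leading terms are distinct. By Observation 1.4, $\det\varphi_p$ does not vanish at $0$. In case (a), the effective divisors of the $\det\varphi_p$ have total degree zero, so they are empty.

By homogeneity, the finite zero set of $\det\varphi_p$ over $\bar k$ is stable under rescaling $z$. It is therefore contained in $\{\infty\}$, which settles case (b). ∎

## 2. Cycles with prescribed leading term.

In Lemma 2.2 we construct the cycles of degree one in $t$ from which the others are built. The encoding of a set by a word and a partition is the one used for descent bases [GS].

Let $u$ be an indeterminate, and let $\Theta=\sum_ru^rE_r$ be the $k[u,z,t]$-algebra endomorphism of $\Omega[u]$ with $\Theta(v_{i,j})=v_{i,j}+uv_{i,j+1}$. Thus $E_rv_U$ is the sum of all ways to raise $r$ factors of $v_U$ by one level. The operators $E_r$ commute. Let $U^{(r)}$ be the set obtained by raising the $r$ largest elements of $U$.

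**Observation 2.1.** *The operator $E_r$ preserves cycles, homogeneity, and slack. If $\zeta$ has leading term $t^ev_U$ and $r\le|U|$, then $E_r\zeta$ has leading term $t^ev_{U^{(r)}}$.*

*Proof.* One checks on generators that $\partial\Theta=(1+uz)\Theta\partial$, so cycles are preserved. Homogeneity and slack are clear.

Suppose we raise an $r$-subset of $U$ other than the top one, and let $(i,j)$ be the largest element that is not raised. The elements above $(i,j)$ are raised just as in $U^{(r)}$. All other elements of the result are smaller than $(i,j+1)\in U^{(r)}$. So the result is zero or involves a set smaller than $U^{(r)}$.

Finally, $U'<U$ implies $U'^{(r)}<U^{(r)}$, as one sees by listing both sets in decreasing order. ∎

For $0\le\lambda_1\le\dots\le\lambda_p$, put
$$E^\lambda=E_p^{\lambda_1}E_{p-1}^{\lambda_2-\lambda_1}\cdots E_1^{\lambda_p-\lambda_{p-1}}.$$
This is a product of $\lambda_p$ operators. On a leading term with $|U|=p$, it raises the $m$th smallest element of $U$ by $\lambda_m$ levels.

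The *word* of $U$ lists the colors of its elements, with the elements taken in increasing order. For a word $w_0w_1\cdots w_p$, define
$$\delta_m=\#\{1\le s\le m\mid w_{s-1}\ge w_s\},\qquad \mu(w_0\cdots w_p)=\min_{0\le m\le p}(\sigma_{w_m}-\delta_m).$$
The sets with word $w_1\cdots w_p$ whose elements exceed $(w_0,0)$ are exactly
$$\{(w_m,\delta_m+\lambda_m)\mid1\le m\le p\},\qquad0\le\lambda_1\le\dots\le\lambda_p.\tag{2}$$

**Lemma 2.2.** *Let $(\varepsilon_h,U)$ be admissible, and let $w$ be the word of $U$. There is a homogeneous cycle in $\Omega$ with leading term $t_hv_U$ and slack $\mu=\mu(hw)$. If $U\subseteq P$, the cycle can be chosen in $\bigwedge V\otimes k[z,t]$.*

*Proof.* Put $w_0=h$ and $\lambda_0=0$, and write $U$ as in (2). If $U\subseteq P$, then $\mu\ge0$ and we set $N=\mu$. Otherwise set $N=\lambda_p$. Let
$$\lambda'_m=\min(\lambda_m,N),\qquad j_m=\delta_m+\lambda_m-\lambda'_m.$$
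The sequence $\lambda-\lambda'$ is weakly increasing, so the positions $(w_m,j_m)$ are increasing. In both cases $j_m\le\sigma_{w_m}-\mu$. Hence
$$\eta=\partial(v_{w_0,0}\,v_{w_1,j_1}\cdots v_{w_p,j_p})$$
has slack $\mu$ and leading term $t_hv_{w_1,j_1}\cdots v_{w_p,j_p}$. By Observation 2.1, $E^{\lambda'}\eta$ is the required cycle.

If $U\subseteq P$, then $E^{\lambda'}$ raises each factor by at most $\mu$ levels, so all factors stay in $V$. ∎

## 3. Surface scrolls.

In this section $\ell=2$, $\Delta=\sigma_1-\sigma_2$, and $q\ge1$. We split $\mathcal Z_{p,q}$ in Theorem 3.4. Let $P_+$ be the set of the $f$ positions in $P$ of positive level.

**Definition 3.1.** Let $U\subseteq P_+$. Start with $q$ counters $\alpha_1=\dots=\alpha_q=\Delta$, and read $U$ from its largest element to its smallest.

- An element of color 1 is *assigned* to the first positive counter, which it lowers by one.
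- An element of color 2 is assigned to the last counter that equals zero, which it raises by one.

If no such counter exists, the element is not assigned. The counters remain weakly increasing throughout.

For $e=(e_1,e_2)$ with $|e|=q$, give the first $e_2$ counters color 2 and the others color 1. Let $g(e,U)$ be the number of assigned elements whose color differs from that of their counter. Set
$$d(e,U)=\sigma\cdot e-|U|+g(e,U).$$
The remaining pairs in $\bigcup_p\mathcal A_{p,q}$ have the form $(e,U\cup\{(2,0)\})$ with $e_1\ge1$ and $U\subseteq P_+$. For these, set
$$d(e,U\cup\{(2,0)\})=d(e-\varepsilon_1+\varepsilon_2,U).$$

**Lemma 3.2.** *For each $(e,U)\in\mathcal A_{p,q}$ there is a homogeneous cycle in $\bigwedge^pV\otimes k[z,t]$ with leading term $t^ev_U$ and slack $d(e,U)$.*

*Proof.* Assume first that $U\subseteq P_+$, and consider counter $r$, of color $h$. The colors assigned to it, in the order of reading, form an initial segment of $1^\Delta2121\cdots$. Discard elements of color $h$ from the end of this list until it is empty or ends in the other color. Let $U_r$ be the set that remains, and let $w$ be its word. There are four possibilities, with $m\geq 0$:

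| $hw$ | $\mu(hw)$ |
|---|---|
| $2\,1^m$, $m<\Delta$ | $\sigma_2$ |
| $2(12)^m1^\Delta$ | $\sigma_2-m$ |
| $1$ | $\sigma_1$ |
| $12(12)^m1^\Delta$ | $\sigma_1-m-\Delta$ |

In each case, $\mu(hw)$ is $\sigma_h$ minus the number of elements of color $h$ in $U_r$. Lemma 2.2 supplies a cycle with this slack and with leading term $t_hv_{U_r}$.

For each $(i,j)\in U\setminus\bigcup_rU_r$, take the cycle $v_{i,j}-zv_{i,j-1}$, which has leading term $v_{i,j}$ and slack $-1$.

The product of all these cycles has leading term $t^ev_U$. Its slack is $\sigma\cdot e$, less one for each element of $U$ not counted by $g(e,U)$. This is $d(e,U)$.

To treat $(e,U\cup\{(2,0)\})$, start with the product for $(e-\varepsilon_1+\varepsilon_2,U)$. Its first factor has leading term $t_2v_{U_1}$. Replace that factor by the cycle of Lemma 2.2 with leading term $t_1v_{2,0}v_{U_1}$. The slack is unchanged, since $\mu(12w)=\mu(2w)$. ∎

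**Lemma 3.3.** *Both sides of the equation in Lemma 1.5(a) equal $2^{f-1}f(2q^2-1)$.*

*Proof.* In the Grothendieck group of $\mathbb P^1$,
$$[\mathcal Z_{p,q}]=[\textstyle\bigwedge^p\xi\otimes\operatorname{Sym}^q\mathcal E]+[\bigwedge^{p-1}\xi\otimes\bigwedge^2\mathcal E\otimes\operatorname{Sym}^{q-1}\mathcal E].$$
Indeed, the right side satisfies the recursion given by (1), because $[V\otimes\mathcal O]=[\xi]+[\mathcal E]$ and $\mathcal E$ has rank two. The bundle $\bigwedge\xi$ has rank $2^f$ and slope $-f/2$, and $\mathcal E$ has slope $f/2$. Thus
$$\sum_p\deg\mathcal Z_{p,q}=2^f\cdot\frac f2\,\big((q+1)(q-1)+q^2\big).$$

The other side is $\sum_{U\subseteq P_+}\Phi(U)$, where
$$\Phi(U)=d((q,0),U)+2\sum_{i=1}^qd((q-i,i),U).$$
We compute the average of $\Phi$. We have $\Phi(\emptyset)=(2q+1)q\sigma_1-q(q+1)\Delta$. Suppose that $\nu$ counters are zero just before an element is read. By Definition 3.1, this element lowers $\Phi$ by
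$$\begin{cases}2\nu+1&\text{if its color is 1,}\\2q+2-2\nu&\text{if its color is 2 and }\nu\ge1,\\2q+1&\text{if its color is 2 and }\nu=0.\end{cases}$$

Each of the $\Delta$ levels above $\sigma_2$ contains one position, of color 1, and $\nu=0$ when it is read. Each such level lowers the average by $1/2$.

Now take a level $j$ with $1\le j\le\sigma_2$, and fix the part of $U$ above it. Color 2 is read before color 1. If $\nu\ge1$, the three non-empty subsets of the level lower $\Phi$ by
$$2\nu+1,\qquad2q+2-2\nu,\qquad(2q+2-2\nu)+(2\nu-1).$$
If $\nu=0$, they lower it by $1$, $2q+1$, and $2q+2$. The sum is $4q+4$ in either case, so the level lowers the average by $q+1$.

The average of $\Phi$ is therefore
$$\Phi(\emptyset)-\frac\Delta2-(q+1)\sigma_2=\frac f2(2q^2-1).\qquad∎$$

Lemmas 3.2, 3.3, and 1.5(a) give the next result.

**Theorem 3.4.** *If $\ell=2$ and $q\ge1$, then $\mathcal Z_{p,q}\cong\bigoplus_{(e,U)\in\mathcal A_{p,q}}\mathcal O(d(e,U))$, with $d$ as in Definition 3.1.*

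## 4. Balanced scrolls.

In this section $\sigma_1-\sigma_\ell\le1$ and $q\ge1$. Notice that $P$ is then an initial segment of the ordered set of all positions. We split $\mathcal Z_{p,q}$ in Theorem 4.4.

**Definition 4.1.** Let $|e|=q$ and let $b$ be a color. Let $a=a(e,b)$ be the largest color less than $b$ with $e_a>0$. If there is none, let $a$ be the largest color with $e_a>0$. For words $w$, define $d(e,w)$ recursively by
$$d(e,\emptyset)=\sigma\cdot e,\qquad d(e,bw)=d(e-\varepsilon_a+\varepsilon_b,w)-\begin{cases}0&\text{if }a<b,\\1&\text{if }a\ge b.\end{cases}$$
If $w$ is the word of $U$, put $d(e,U)=d(e,w)$.

Up to conventions, the map $(e,b)\mapsto(e-\varepsilon_a+\varepsilon_b,a)$ is the combinatorial $R$-matrix, and the subtracted term is its energy function [NY, FOY]. We prove the one property that we need.

**Observation 4.2.** *Let $p\ge1$ and $\rho=\ell^{p-1}\binom{\ell+q}{q+1}$. Summing over all $e$ with $|e|=q$ and all words $w$ of length $p$, one has*
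$$\sum_{e,w}\big(\sigma\cdot e-d(e,w)\big)=p\rho.$$

*Proof.* Fix $e'$ with $|e'|=q+1$. The map $b\mapsto a(e'-\varepsilon_b,b)$ sends each element of the support of $e'$ to its cyclic predecessor in that support. So it is a permutation, and $a\ge b$ for exactly one $b$.

Regard the $m$th step of the recursion as replacing $e$ by $e-\varepsilon_a+\varepsilon_b$ and the letter $w_m=b$ by $a$. This permutes the set of all pairs $(e,w)$, so it preserves $\sum\sigma\cdot e$. It subtracts 1 for exactly $\rho$ pairs. There are $p$ steps. ∎

**Lemma 4.3.** *For every admissible pair $(e,U)$, whether or not $U\subseteq P$, there is a homogeneous cycle in $\Omega$ with leading term $t^ev_U$ and slack $d(e,U)$.*

*Proof.* Write $t^e=t_{h_1}\cdots t_{h_q}$, and begin with the one-letter words $h_1,\dots,h_q$. Read $U$ in increasing order, following Definition 4.1: append each color $b$ to a word whose last letter is the corresponding $a$. The current vector in the recursion always records the last letters of the $q$ words. This partitions $U$ into sets $U_1,\dots,U_q$.

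Each pair $(\varepsilon_{h_r},U_r)$ is admissible. Indeed, if $(b,0)\in U$, then the color read just before it, or $\min e$ if there is none, is less than $b$ and is currently the last letter of some word. Hence $a<b$ at this step.

Since $\sigma_1-\sigma_\ell\le1$, the sequence $\sigma_{w_m}-\delta_m$ is weakly decreasing for any word, so $\mu$ is its final value. Consequently the values of $\mu$ on our $q$ words add up to $d(e,U)$. Multiply the $q$ cycles given by Lemma 2.2. ∎

**Theorem 4.4.** *If $\sigma_1-\sigma_\ell\le1$ and $q\ge1$, then $\mathcal Z_{p,q}\cong\bigoplus_{(e,U)\in\mathcal A_{p,q}}\mathcal O(d(e,U))$, with $d$ as in Definition 4.1.*

*Proof.* The case $p=0$ is clear, so let $p\ge1$. For each pair $(e,w)$, take the set (2) with $w_0=\min e$ and $\lambda=0$, and let $\zeta_{e,w}$ be its cycle from Lemma 4.3.

The cycles $E^\lambda\zeta_{e,w}$ have slack $d(e,w)$. By (2), their leading terms run once through the admissible pairs with $|e|=q$ and $|U|=p$. Those with $U\subseteq P$ lie in $\bigwedge V\otimes k[z,t]$, because $P$ is an initial segment. By Lemma 1.5(b), it suffices to show that the values at $\infty$ of all the $E^\lambda\zeta_{e,w}$ are linearly independent.

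Embed $\bigwedge^p\widetilde V$ in $\widetilde V^{\otimes p}$ by antisymmetrization, which is injective in every characteristic. Identify $\widetilde V^{\otimes p}$ with $\bigoplus_wk[z_1,\dots,z_p]$ by sending $\bigotimes_mv_{w_m,j_m}$ to the monomial $\prod_mz_m^{j_m}$ in summand $w$. Then $E_r$ becomes multiplication by the $r$th elementary symmetric polynomial.

Each $\zeta_{e,w}$ is now a column of polynomials in $z,z_1,\dots,z_p$. Its entry in row $(e',w')$ is the coefficient of $t^{e'}$ in summand $w'$. Let $M$ be the square matrix formed by these columns. We establish three facts about it.

*First, $\det M\ne0$.* The $E^\lambda\zeta_{e,w}$ have distinct leading terms, so the columns of $M|_{z=0}$ are independent over the symmetric rational functions in $z_1,\dots,z_p$. These columns are fixed by the semilinear action of the symmetric group that permutes the tensor factors and multiplies by the sign. A shortest relation among them over $k(z_1,\dots,z_p)$, normalized to have one coefficient equal to 1, would therefore have symmetric coefficients. So there is no relation.

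*Second, $\deg_z\det M\ge p\rho$.* Applying $\partial$ to the $m$th tensor factor of an antisymmetrized element gives, up to sign, the antisymmetrization of its boundary. Fix $e''$ with $|e''|=q+1$, and fix all letters of a word except the $m$th. Since the columns are cycles, the sum of the rows
$$(e''-\varepsilon_b,\ w_1\cdots w_{m-1}\,b\,w_{m+1}\cdots w_p),\qquad e''_b>0,$$
vanishes at $z=z_m$. There are $\rho$ such sums, and they involve disjoint sets of rows. Thus $(z-z_m)^\rho$ divides $\det M$ for each $m$.

*Third, the matrix $M_\infty$ of values at $\infty$ is non-singular.* The entry of $M$ in row $(e',w')$ and column $(e,w)$ has degree at most $\sigma\cdot e'-d(e,w)$ in $z$. The coefficients in exactly these degrees form $M_\infty$. By Observation 4.2, $\deg_z\det M\le p\rho$, and the coefficient of $z^{p\rho}$ is $\det M_\infty$. The second fact now gives $\det M_\infty\ne0$.

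The values at $\infty$ of the $E^\lambda\zeta_{e,w}$ are the columns of $M_\infty$ multiplied by the distinct monomials in the elementary symmetric polynomials. They are therefore linearly independent over $k$. ∎

## 5. Arbitrary scrolls.

We now allow any $\sigma$ and compute $\mathcal Z_{p,1}$. Splitting types do not change under field extension, so we may assume that $k$ is algebraically closed.

View $\mathbb P^c$ as the space of effective divisors of degree $c\ge1$ on $\mathbb P^1$. Let $\mathcal W(a,c)=H^0(\mathbb P^c,\mathcal O(a))\otimes\mathcal O_{\mathbb P^1}$. Let $\mathcal X(a,c)$ be the subbundle whose fiber at $z$ consists of the forms vanishing on all divisors that contain $z$.

The universal divisor in $\mathbb P^c\times\mathbb P^1$ has bidegree $(1,c)$. It is isomorphic to $\mathbb P^{c-1}\times\mathbb P^1$, and $\mathcal O_{\mathbb P^c}(1)$ restricts to $\mathcal O(1,1)$ on it. Hence, for $a\ge0$,
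$$\mathcal X(a,c)\cong\mathcal O(-c)^{\binom{a+c-1}{c}},\qquad\mathcal W(a,c)/\mathcal X(a,c)\cong\mathcal O(a)^{\binom{a+c-1}{c-1}}.\tag{3}$$

**Definition 5.1.** For a non-empty list $L=((a_1,c_1),\dots,(a_s,c_s))$ with all $c_i\ge1$, put
$$\mathcal Q(L)=\bigotimes_i\mathcal W(a_i,c_i)\Big/\bigotimes_i\mathcal X(a_i,c_i).$$
This bundle does not depend on the order of $L$, and it is zero if some $a_i<0$.

**Lemma 5.2.** *One has $\mathcal Z_{p,1}\cong\bigoplus_c\mathcal Q(L_c)$. Here $c\in\mathbb N^\ell$ runs over the vectors with $|c|=p+1$, and $L_c$ lists the pairs $(\sigma_i+1-c_i,c_i)$ with $c_i>0$.*

*Proof.* By (1), $\mathcal Z_{p,1}\cong(\bigwedge^{p+1}V\otimes\mathcal O)/\bigwedge^{p+1}\xi$. Decompose $V=\bigoplus V_i$ and $\xi=\bigoplus\xi_i$ by color. For $1\le c\le\sigma_i+1$ and $a=\sigma_i+1-c$, consider the map
$$g_1\wedge\dots\wedge g_c\mapsto\det(g_r(z_m))\Big/\prod_{m<m'}(z_m-z_{m'}).$$
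Up to sign, it takes the monomial basis of $\bigwedge^cV_i$ to the Schur basis of the symmetric polynomials of degree at most $a$ in each variable. The latter space is $H^0(\mathbb P^c,\mathcal O(a))$; this is Hermite reciprocity, compare [RS].

The map carries $\bigwedge^c\xi_i$ into $\mathcal X(a,c)$. Both are subbundles of rank $\binom{\sigma_i}{c}$, so they correspond exactly. ∎

**Theorem 5.3.** *Order $L$ so that $a_1\ge\dots\ge a_s$, and assume $a_s\ge0$.*

(a) *Suppose that $\Delta=a_i-a_{i+1}\le c_{i+1}$ for some $i$. Let $L_r$ be obtained from $L$ by replacing its $i$th and $(i+1)$st pairs by the single pair $(a_{i+1}-r,\,c_i+c_{i+1})$. Then*
$$\mathcal Q(L)\cong\bigoplus_{r=0}^{c_i}\mathcal Q(L_r)^{\binom{c_i+\Delta}{c_i-r}\binom{c_{i+1}-\Delta}{r}}.$$

(b) *If there is no such $i$, then $\mathcal Q(L)\cong\bigoplus_{m=1}^s\mathcal O(a_m-c_{m+1}-\dots-c_s)^{N_m}$, where*
$$N_m=\binom{a_m+c_m-1}{c_m-1}\prod_{i<m}\binom{a_i+c_i}{c_i}\prod_{i>m}\binom{a_i+c_i-1}{c_i}.$$

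*Rule (a) shortens the list, so these rules determine the splitting type of $\mathcal Z_{p,1}$ for every scroll.*

*Proof.* (a) Let $C=\sum c_i$, let $\pi:\prod\mathbb P^{c_i}\to\mathbb P^C$ be addition of divisors, and let $\mathcal F=\pi_*\mathcal O(a_1,\dots,a_s)$. The universal binary form on $\mathbb P^C$ pulls back to the product of the universal forms on the factors. So $\mathcal Q(L)$ is the cokernel of multiplication by this form,
$$H^0(\mathcal F(-1))\otimes\mathcal O_{\mathbb P^1}(-C)\to H^0(\mathcal F)\otimes\mathcal O_{\mathbb P^1}.$$
This cokernel is an additive functor of $\mathcal F$.

We use [Kh, Theorem 3.3]; compare also [RS, Theorem 3.1]. It states that if $0\le\Delta=a-a'\le c'$, then the direct image of $\mathcal O(a,a')$ under the addition map $\mathbb P^c\times\mathbb P^{c'}\to\mathbb P^{c+c'}$ is
$$\bigoplus_{r=0}^c\mathcal O(a'-r)^{\binom{c+\Delta}{c-r}\binom{c'-\Delta}{r}}.$$
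Factoring $\pi$ through the addition of the $i$th and $(i+1)$st divisors gives (a).

(b) Write $\mathcal W_i=\mathcal W(a_i,c_i)$ and $\mathcal X_i=\mathcal X(a_i,c_i)$. The bundles
$$\mathcal W_1\otimes\dots\otimes\mathcal W_m\otimes\mathcal X_{m+1}\otimes\dots\otimes\mathcal X_s,\qquad0\le m\le s,$$
induce an increasing filtration of $\mathcal Q(L)$. By (3), its $m$th factor is $\mathcal O(d_m)^{N_m}$, with $d_m=a_m-c_{m+1}-\dots-c_s$.

By hypothesis, $d_m-d_{m+1}=a_m-a_{m+1}-c_{m+1}>0$. Thus $\operatorname{Ext}^1(\mathcal O(d_{m'}),\mathcal O(d_m))=0$ for $m<m'$, and the filtration splits. ∎

## 6. Betti numbers.

Write $m_+=\max(m,0)$. For $q\ge1$, let $D_{p,q}$ be the multiset of degrees of the line bundle summands of $\mathcal Z_{p,q}$, and put $D_{p,0}=\emptyset$.

**Theorem 6.1.** *Adopt Data 1.1.*

(a) *Suppose that $\ell=2$ or that $\sigma_1-\sigma_\ell\le1$. Then $D_{p,q}$ is the multiset $\{d(e,U)\mid(e,U)\in\mathcal A_{p,q}\}$ of Definition 3.1 or Definition 4.1, respectively. For all $n\geq 1$, $q\ge1$, and $p\ge0$,*
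$$\beta_{p,p+q}(K^{(n)})=\sum_{d\in D_{p,q}}(d-n+1)_++\sum_{d\in D_{p+1,q-1}}(d-n+1)_+-\binom{f+\ell}{p+1}\sum_{|e|=q-1}(\sigma\cdot e-n+1)_+.$$

(b) *For every scroll, $D_{p,1}$ is given by Lemma 5.2 and Theorem 5.3, and*
$$\beta_{p,p+1}(K^{(n)})=\sum_{d\in D_{p,1}}(d-n+1)_+.$$
*If $n\le\sigma_\ell+1$, then*
$$\beta_{p,p+2}(K^{(n)})=\sum_{d\in D_{p+1,1}}(n-1-d)_+,$$
*and all other Betti numbers vanish.*

*None of these numbers depends on $k$.*

*Proof.* Assertion (a) and the first formula of (b) follow from Observation 1.2 and Theorems 3.4, 4.4, and 5.3. Here we use that $\mathcal C_{p,0}(-n)$ has no sections.

If $n\le\sigma_\ell+1$, then $H^1(\mathcal C_{p,q}(-n))=0$ for all $q\ge1$. Observation 1.2 then gives $\beta_{p,p+q}=h^1(\mathcal Z_{p+1,q-1}(-n))$ for $q\ge2$. For $q\ge3$ this is zero, because $\mathcal Z_{p+1,q-1}$ is a quotient of $\mathcal C_{p+2,q-2}$. ∎

**Remark.** In case (a) we also obtain the finely graded Betti numbers. The splitting is given by homogeneous cycles, so $H^0(\mathcal Z_{p,q}(-n))$ has a basis with the same fine degrees as the monomials
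$$z^mt^ev_U,\qquad(e,U)\in\mathcal A_{p,q},\quad0\le m\le d(e,U)-n.$$
The formula of Observation 1.2 holds in each fine degree.

**Corollary 6.2.** *Let $Y$ be the scroll, with hyperplane class $H$ and ruling $F$. Let $X\sim aH+nF$, with $n\ge1$, be an effective divisor that lies in no hyperplane. Then*
$$\beta_{p,j}(I_X)=\beta_{p,j-a}(K^{(n)})+\begin{cases}(p+1)\binom f{p+2}&\text{if }j=p+2,\\0&\text{otherwise.}\end{cases}$$

*Proof.* The module $M=I_X/I_Y$ is $\bigoplus_jH^0(\mathcal O_Y(jH-X))\cong K^{(n)}(-a)$, and it vanishes in degrees at most one. So $\operatorname{Tor}_{p+1}(M,k)$ lives in degrees at least $p+3$. By the Eagon–Northcott complex, $\operatorname{Tor}_p(I_Y,k)$ has dimension $(p+1)\binom f{p+2}$ and lives in degree $p+2$. Hence all connecting maps vanish. ∎

For $\ell=2$, Corollary 6.2 and Theorem 6.1(a) solve Problem $(\dagger)$ of [LP].

**Example 6.3.** Let $\sigma=(2,1)$ and $q=2$. Definition 3.1 gives the following multisets, where exponents denote multiplicities:

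| $p$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $D_{p,2}$ | $4,3,2$ | $3^6,2^4,1$ | $3^3,2^9,1^3$ | $2^6,1^3$ | $2,1$ |

For $n=3$, Observation 1.2 yields $(\beta_{p,p+2})_p=(3,6,3,0)$ and $(\beta_{p,p+3})_p=(1,3,3,1)$, in agreement with [LP, Theorem 1.2]. The minimal resolution has ranks $4,9,6,1$, whereas the resolution of [KPU, Theorem 4.5] has ranks $4,9,7,2$.

## References

[BS] M. Brodmann and P. Schenzel, *Arithmetic properties of projective varieties of almost minimal degree*, J. Algebraic Geom. 16 (2007), 347–400.

[FOY] K. Fukuda, M. Okado, and Y. Yamada, *Energy functions in box ball systems*, Internat. J. Modern Phys. A 15 (2000).

[G] M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984), 125–171.

[GS] A. Garsia and D. Stanton, *Group actions on Stanley–Reisner rings and invariants of permutation groups*, Adv. Math. 51 (1984).

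[Kh] M. Khovanov, *Coherent sheaves on projective spaces and a lifting of the integral form of the Cartan subalgebra for quantum sl(2)*, arXiv:2608.09711.

[KPU] A. Kustin, C. Polini, and B. Ulrich, *Divisors on rational normal scrolls*, J. Algebra 322 (2009); arXiv:0811.1069.

[LP] W. Lee and E. Park, *On curves lying on a rational normal surface scroll*, J. Pure Appl. Algebra 223 (2019), 4458–4476.

[N] U. Nagel, *Minimal free resolutions of projective subschemes of small degree*, arXiv:math/0505347.

[NY] A. Nakayashiki and Y. Yamada, *Kostka polynomials and energy functions in solvable lattice models*, Selecta Math. 3 (1997).

[P] E. Park, *On syzygies of divisors on rational normal scrolls*, Math. Nachr. 287 (2014), 1383–1393.

[RS] C. Raicu and S. Sam, *Hermite reciprocity and Schwarzenberger bundles*, arXiv:2106.04495.
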